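\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
{\theoremstyle{definition}\newtheorem*{definition*}{Definition}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
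\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Mh}{\widehat{M}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Cartan rigidity for crossed products\\[0.5ex]
by locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Brothier, Deprez and Vaes showed that free probability measure preserving actions of products of nonamenable, weakly amenable, locally compact groups with property~(S) give crossed products with a unique Cartan subalgebra. We give a short proof of this theorem and of the dichotomy for coactions on which it rests, both in their original generality. The main tool is a fixed point lemma for completely bounded maps, deduced from the Ryll-Nardzewski theorem.
\end{abstract}

\section{Introduction and statement of the main results}

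Ozawa and Popa \cite{OP07} introduced weak compactness to prove uniqueness of the Cartan subalgebra for profinite actions of free groups. Ozawa \cite{Oz10} then derived weak compactness from weak amenability, and Chifan and Sinclair \cite{CS11} treated hyperbolic groups. Popa and Vaes \cite{PV11,PV12} passed from profinite to arbitrary probability measure preserving (pmp) actions, and Houdayer and Vaes \cite{HV12} to nonsingular ones. The step from countable to locally compact groups was made by Brothier, Deprez and Vaes \cite{BDV17}. The purpose of this article is to simplify their proof. The groups concerned, which include the connected simple Lie groups of real rank one with finite center, are those that are weakly amenable and have the following property.

\begin{definition*}[\cite{BDV17}]
A locally compact group $G$ has \emph{property (S)} if there is a norm continuous map $\nu$ from $G$ to the probability densities in $L^1(G)$ such that $\|\nu(gsh) - g \cdot \nu(s)\|_1 \to 0$ as $s \to \infty$, uniformly for $g,h$ in compact sets.
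\end{definition*}

\begin{letterthm}[{\cite[Theorem A]{BDV17}}]\label{thm.A}
Let $G_1,\ldots,G_n$ be nonamenable, weakly amenable, locally compact second countable (lcsc) groups with property~(S). For every essentially free pmp action of $G = G_1 \times \cdots \times G_n$ on $(X,\mu)$, the crossed product $L^\infty(X) \rtimes G$ has exactly one unitary conjugacy class of Cartan subalgebras.
\end{letterthm}

We also recover the nonsingular version, see Theorem \ref{thm.general}. Both follow from the main technical theorem of \cite{BDV17}, for which we need some terminology. Let $\Delta(\lambda_g) = \lambda_g \ot \lambda_g$ be the comultiplication of $L(G)$. A \emph{coaction} on a von Neumann algebra $M$ is a unital, normal, injective $*$-homomorphism $\Phi : M \to M \ovt L(G)$ with $(\Phi \ot \id)\Phi = (\id \ot \Delta)\Phi$. Let $\Tr$ be a faithful normal semifinite trace on $M$, let $p \in M$ be a nonzero projection of finite trace and let $A \subset pMp$ be a von Neumann subalgebra.
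\begin{itemize}
\item $A$ \emph{can be $\Phi$-embedded} if some nonzero $\zeta \in \Phi(p)(L^2(Mp) \ot L^2(G))$ satisfies $\Phi(a) \zeta = \zeta (a \ot 1)$ for all $a \in A$.
\item $A$ is \emph{$\Phi$-amenable} if the functional $\Phi(x) \mapsto \Tr(x)$ on $\Phi(pMp)$ extends to a $\Phi(A)$-central positive functional on $\Phi(p)(M \ovt B(L^2(G)))\Phi(p)$.
\end{itemize}

\begin{letterthm}[{\cite[Theorem F]{BDV17}}]\label{thm.B}
Let $G$ be any weakly amenable locally compact group with property~(S), and let $M$, $\Phi$, $p$ and $A$ be as above. If $A$ is $\Phi$-amenable and cannot be $\Phi$-embedded, then $\cN_{pMp}(A)''$ is $\Phi$-amenable.
\end{letterthm}

We keep the outline of \cite{PV11,PV12,BDV17}: one constructs almost invariant vectors in the standard form of an auxiliary algebra $N$, shows that they go to infinity in $G$, and applies the isometry given by property~(S). The simplifications are the following.
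\begin{enumerate}
\item Weak compactness is obtained in \cite{Oz10,PV11,BDV17} by choosing an approximate identity that is optimal for an auxiliary norm, and then modifying the limit functional to make it tracial. We take any approximate identity and pass to the limit at once. The resulting completely bounded map factors through a Hilbert space, so the relevant orbits are weakly compact and have fixed points. This is Lemma \ref{lem.fixed}. The same lemma finishes the proof, where it replaces the norm estimates on a triple tensor product in \cite{BDV17}.
\item When the vectors do not go to infinity, a single weak limit $\Phi$-embeds $A$. No cut-off multipliers are needed.
\item Property (S) enters through an elementary commutator estimate, Lemma \ref{lem.commutator}. We use neither continuous coactions on C$^*$-algebras nor their full and reduced crossed products.
\item For Theorem \ref{thm.A}, we compare two Cartan subalgebras directly inside the type I algebra $L^\infty(X) \ovt B(L^2(G))$. This avoids the compactness notion for cocycles and the descent from the continuous core in \cite{BDV17}. Cross sections serve only to show that a Cartan subalgebra exists.
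\end{enumerate}

Several ingredients have earlier sources. The algebra $N$, the use of the canonical implementation of \cite{Va00}, the first half of Step 1 and the isometry $Z$ in Section \ref{sec.B} come from \cite{BDV17}. The vectors in the proof of Lemma \ref{lem.fixed} are those of \cite{Jo92,Oz10}. For a trivial action $\beta$, that lemma is a tracial form of the theorems of Christensen--Sinclair \cite{CS95} and Pisier \cite{Pi95} on completely bounded projections. Lemma \ref{lem.commutator} adapts the fact that slowly oscillating functions asymptotically commute with operators of finite propagation \cite{Ro03}. Step 4 is close in spirit to the use of weak compactness in \cite{BIP18,DKP22}. Passing to the continuous core is the method of \cite{HV12}. We do not revisit the results of \cite{BDV17} on orbit equivalence and on stable normalizers.

\section{Proof of Theorem \ref{thm.B}}\label{sec.B}

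We begin with two lemmas. The first one uses the following classical results.
\begin{itemize}
\item A group of linear isometries of a Banach space has a fixed point in every nonempty invariant weakly compact convex set (Ryll-Nardzewski \cite{RN67}).
\item If $\vphi \leq \psi$ are normal positive functionals on a von Neumann algebra, there is a unique $h$ with $0 \leq h \leq \operatorname{supp} \psi$ and $\vphi = \psi(h \,\cdot\, h)$ (Sakai \cite{Sa65}, see \cite[Chapter 5]{SZ79}).
\end{itemize}

\begin{lemma}\label{lem.fixed}
Let $(Q,\tau)$ be a tracial von Neumann algebra and $\cG \subset \cU(Q)$ a subgroup. Denote by $R_v$ the right multiplication by $v^*$ on $L^2(Q)$. Let $Q \subset \cC \subset \cD$ be unital inclusions of C$^*$-algebras, and let $\beta$ be an action of $\cG$ on $\cD$ that preserves $\cC$ and fixes $Q$ pointwise. Assume that $\theta : \cD \to B(L^2(Q))$ is completely bounded, that $\theta|_\cC$ is a $*$-homomorphism extending the left representation of $Q$, and that
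$$\theta \circ \beta_v = \Ad R_v \circ \theta \quad\text{for all } v \in \cG \; .$$
Then the state $\vphi = \langle \theta(\,\cdot\,) 1 , 1 \rangle$ on $\cC$ extends to a state on $\cD$ that is invariant under the action $\gamma_v = \Ad v \circ \beta_v$ of $\cG$.
\end{lemma}

\begin{proof}
Write $\theta = W^* \sigma(\,\cdot\,) V$, where $\sigma$ is a $*$-representation of $\cD$ on a Hilbert space $\cL$ and $V,W : L^2(Q) \to \cL$ are bounded \cite[Theorem B.7]{BO08}. For $\xi,\eta \in \cL$, put $[\xi,\eta] = \langle \sigma(\,\cdot\,)\xi,\eta\rangle \in \cD^*$. For $v,w \in \cG$, put $\xi_v = \sigma(v) V(v^*)$ and $\eta_w = \sigma(w) W(w^*)$. Then
$$[\xi_v,\eta_w](T) = \langle \theta(w^* T v) v^* , w^* \rangle \; .$$
Since $(uw)^* \gamma_u(T) uv = \beta_u(w^* T v)$ and $(uv)^* = R_u v^*$, the assumptions on $\theta$ give
\begin{equation}\label{eq.kernel}
[\xi_{uv},\eta_{uw}] = [\xi_v,\eta_w] \circ \gamma_u^{-1} \quad\text{and}\quad [\xi_v,\eta_w]|_\cC = \vphi \quad\text{for all } u,v,w \in \cG \; .
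\end{equation}
The closed convex hulls $K_1$ of the $\xi_v$ and $K_2$ of the $\eta_w$ are bounded in $\cL$, hence weakly compact.

Let $\cG$ act isometrically on $\ell^\infty(\cG,\cD^*)$ by $(u \cdot f)(w) = f(u^{-1}w) \circ \gamma_u^{-1}$. The bounded operator $\Sigma : \xi \mapsto ([\xi,\eta_w])_{w \in \cG}$ satisfies $u \cdot \Sigma(\xi_v) = \Sigma(\xi_{uv})$. So $\Sigma(K_1)$ is an invariant weakly compact convex set, and it contains a fixed point $\Sigma(\xi)$. This means that $[\xi,\eta_{uw}] = [\xi,\eta_w] \circ \gamma_u^{-1}$ for all $u,w \in \cG$. Therefore the weakly compact convex set $[\xi,K_2] \subset \cD^*$ is $\gamma$-invariant, and it contains a fixed point $\mu$. By \eqref{eq.kernel}, $\mu|_\cC = \vphi$.

Replace $\mu$ by its hermitian part. The positive part $\mu_+$ in the Jordan decomposition of $\mu$ is $\gamma$-invariant, and $\vphi \leq \mu_+|_\cC$. Sakai's theorem gives $h \in \cC^{**} \subset \cD^{**}$ with $\vphi = \mu_+(h \,\cdot\, h)$ on $\cC$. By uniqueness, $h$ is $\gamma$-invariant. So $\mu_+(h \,\cdot\, h)$ is the required state on $\cD$.
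\end{proof}

{\bf The canonical implementation.} Let $\Psi$ be a coaction of $G$ on a von Neumann algebra $N$ with standard form $(\cH,J,\cH^+)$, and denote by $c$ the complex conjugation on $L^2(G)$. By \cite[Definition 3.6, Proposition 3.7 and Theorem 4.4]{Va00}, there is a canonical unitary corepresentation $U \in B(\cH) \ovt L(G)$ such that
\begin{equation}\label{eq.impl}
\Psi(T) = U(T \ot 1)U^* \;\;\text{for all } T \in N \; , \quad\text{and}\quad (J \ot c) U (J \ot c) = U^* \; .
\end{equation}
Like every unitary corepresentation of $L(G)$, it is of the form $U = (\pi \ot \id)(s \mapsto \lambda_s)$ for a nondegenerate representation $\pi$ of $C_0(G)$ on $\cH$, see \cite[Appendix]{NT79}. The second formula in \eqref{eq.impl} says that $J \pi(F) J = \pi(s \mapsto \overline{F(s^{-1})})$. The unitary $U$ does not depend on the weight used to construct it \cite[Proposition 4.1]{Va00}. Hence $\pi$ commutes with the standard implementation of every automorphism $\beta$ of $N$ satisfying $\Psi \circ \beta = (\beta \ot \id) \circ \Psi$.

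A bounded continuous function $Y$ from $G$ to a Hilbert space $\cL$ defines an operator $\pi(Y) : \cH \to \cH \ot \cL$ of norm at most $\|Y\|_\infty$. We say that a bounded net $\zeta_i \in \cH$ \emph{escapes} if $\|\pi(F) \zeta_i\| \to 0$ for all $F \in C_0(G)$. In that case, $J \zeta_i$ escapes as well.

\begin{lemma}\label{lem.commutator}
Let $Y : G \to \cL$ be bounded and continuous, with $\|Y(gs) - Y(s)\| \to 0$ as $s \to \infty$, uniformly for $g$ in compact sets. Let $b = (\id \ot \eta)\Psi(T)$ with $T \in N$ and $\eta \in L(G)_*$. Then for every escaping net $\zeta_i$,
$$\|\pi(Y) b \zeta_i - (b \ot 1)\pi(Y) \zeta_i\| \to 0 \; .$$
\end{lemma}

\begin{proof}
By norm approximation, we may assume that $b = (1 \ot f_2^*)\Psi(T)(1 \ot f_1)$, where $f_1,f_2 \in L^2(G)$ are unit vectors supported in a compact set $L$. We may also assume that $\|T\|, \|\zeta_i\| \leq 1$. Bounded continuous functions of $(s,t) \in G \times G$ act on $\cH \ot L^2(G)$, through $\pi$ in the variable $s$ and by multiplication in the variable $t$. Conjugation by $U$ sends $F(t)$ to $F(s^{-1}t)$ and $T \ot 1$ to $\Psi(T)$. So all functions of $t^{-1}s$, scalar or $\cL$-valued, commute with $\Psi(T)$. With $Y_1(s,t) = Y(s) - Y(t^{-1}s)$, the vector to be estimated therefore equals
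\begin{equation}\label{eq.comm}
(1 \ot f_2^* \ot 1) \bigl( Y_1 \Psi(T) - (\Psi(T) \ot 1) Y_1 \bigr) (\zeta_i \ot f_1) \; .
\end{equation}
Given $\eps > 0$, choose $F \in C_c(G)$ with $0 \leq F \leq 1$ such that $\|Y(tr) - Y(r)\| \leq \eps$ whenever $t \in L$ and $F(r) \neq 1$. Put $e(s,t) = 1 - F(t^{-1}s)$. Then $\|Y_1 e\| \leq \eps$ on $G \times L$, while $1-e$ has compact support in $G \times L$. As $\zeta_i$ escapes, $(1-e)(\zeta_i \ot f_1) \to 0$. Since $e$ commutes with $\Psi(T)$, we may replace $Y_1$ by $Y_1 e$ in \eqref{eq.comm}, up to an error tending to $0$. The resulting vector has norm at most $2\eps$.
\end{proof}

From now on, $G$, $M$, $\Phi$, $p$ and $A$ are as in Theorem \ref{thm.B}. We scale the trace so that $\Tr(p) = 1$.

{\bf Weak amenability.} By \cite[Proposition 1.1]{CH88}, the Fourier algebra $L(G)_*$ has an approximate identity $(\eta_k)$ for which the maps $m_k = (\id \ot \eta_k)\Delta$ have completely bounded norm at most a constant $\Lambda$. As a Herz--Schur multiplier, $m_k$ extends to a normal map on $B(L^2(G))$ with the same bound, see \cite{Jo92} or \cite[Section 2]{Oz10}. Put
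$$\vphi_k = (\id \ot \eta_k)\Phi \quad\text{and}\quad M_0 = \operatorname{span} \{ (\id \ot \eta)\Phi(x) \mid x \in M, \; \eta \in L(G)_* \} \; .$$
Then $(\id \ot m_k) \Phi = \Phi \vphi_k$, so that $\|\vphi_k\| \leq \Lambda$. Testing against the functionals $(\psi \ot \eta) \Phi$, which are total in $M_*$, shows that $\vphi_k(x) \to x$ weakly$^*$ for all $x \in M$. In particular, the self-adjoint space $M_0$ is weak$^*$ dense in $M$.

{\bf Notations.} Put $Q = pMp$, $\cG = \cN_Q(A)$ and $\cK = L^2(Mp) \ot L^2(G)$. Let $j : M \to B(\cK)$ be the representation given by $\Phi$, and write $\rho(y)$ for right multiplication by $y \in Q$ on $L^2(M)$ or on $\cK$. Define
$$N = j(M) \vee \rho(A) \subset B(L^2(Mp)) \ovt L(G) \; .$$
The map $\Psi = \id \ot \Delta$ is a coaction on $N$, with $\Psi \circ j = (j \ot \id)\Phi$ and $\Psi(\rho(a)) = \rho(a) \ot 1$. The automorphisms $\beta_v = \Ad \rho(v^*)$, $v \in \cG$, of $N$ commute with $\Psi$, fix $j(M)$ pointwise and preserve $\rho(A)$. Put $\cD = j(p) N j(p)$. Let $\cC$ be the norm closed linear span of $j(Q)\rho(A)$, which is a weak$^*$ dense C$^*$-subalgebra of $\cD$.

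{\bf Step 1.} \emph{There is a completely bounded map $\theta : \cD \to B(L^2(Q))$ such that $\theta(j(x)\rho(a)) = x \rho(a)$ and $\theta \circ \beta_v = \Ad R_v \circ \theta$ for all $x \in Q$, $a \in A$ and $v \in \cG$.}

We first define $\theta$ on $\cC$. In this paragraph, $U$ and $J$ refer to the coaction $\Phi$ on $M$. Realize the standard form of $M \ovt B(L^2(G))$ on $L^2(M) \ot L^2(G) \ot L^2(G)$, where an element $S$ acts as $S_{12}$ on the left and as $((J \ot c) S^* (J \ot c))_{13}$ on the right. By \eqref{eq.impl}, right multiplication by $\Phi(a)$ is $U_{13}^* \rho(a)_1 U_{13}$. Since $\Delta$ is cocommutative, we also have $U_{13} \Phi(x)_{12} U_{13}^* = (\id \ot \Delta)\Phi(x)$. So, for finitely many $x_n \in Q$ and $a_n \in A$, the operator
$$L : \zeta \mapsto \sum_n \Phi(x_n) \, \zeta \, \Phi(a_n)$$
is unitarily conjugate to $(\id \ot \Delta)(\sum_n \Phi(x_n)(\rho(a_n) \ot 1))$. Thus $\|L\| = \|\sum_n j(x_n)\rho(a_n)\|$. As $A$ is $\Phi$-amenable, Day's convexity argument and the Powers--St{\o}rmer inequality give unit vectors $\zeta_i$ with $\langle \Phi(x)\zeta_i,\zeta_i\rangle \to \Tr(x)$ and $\|\Phi(a)\zeta_i - \zeta_i \Phi(a)\| \to 0$ for $x \in Q$ and $a \in A$. Hence $|\sum_n \Tr(x_n a_n)| \leq \|L\|$, and $j(x)\rho(a) \mapsto \Tr(xa)$ defines a state on $\cC$. Its GNS representation is a $*$-homomorphism $\theta_0 : \cC \to B(L^2(Q))$ with $\theta_0(j(x)\rho(a)) = x\rho(a)$.

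Now define normal maps $\theta_k : \cD \to B(L^2(Q))$ by $\theta_k(T) = p \, (\id \ot \eta_k)(T) \, p$. They satisfy $\theta_k \circ \beta_v = \Ad R_v \circ \theta_k$ and $\theta_k(j(x)\rho(a)) = p \vphi_k(x) p \, \rho(a)$. Consequently,
$$\theta_k(T) = \theta_0\bigl( j(p) \, (\id \ot m_k)(T) \, j(p) \bigr) \quad\text{for all } T \in \cC \; .$$
By the Kaplansky density theorem, $\|\theta_k\|_{\mathrm{cb}} \leq \Lambda$. Take for $\theta$ any point-weak$^*$ limit point of the $\theta_k$.

{\bf Notations.} Let $(\cH,J,\cH^+)$ be the standard form of $N$, let $U$ and $\pi$ be the canonical implementation of $\Psi$, and let $W_v$ be the standard implementation of $\beta_v$. We view $\cH$ as an $M$-bimodule by $x \xi y = j(x) J j(y)^* J \xi$, and we let $M \ovt B(L^2(G))$ act on $\cH \ot L^2(G)$ through the left action. Thus $U(x \ot 1)U^* = \Phi(x)$. The unitaries $W_v$, $v \in \cG$, and $\rho(a) \in N$, $a \in \cU(A)$, commute with $\pi$ and with both actions of $M$.

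{\bf Step 2.} \emph{There is a net of unit vectors $\xi_i = p \xi_i p \in \cH^+$ such that for all $x \in M$, $a \in \cU(A)$ and $v \in \cG$,}
\begin{equation}\label{eq.xi}
\langle x \xi_i,\xi_i \rangle \to \Tr(pxp) \; , \qquad \|a \xi_i - \rho(a)\xi_i\| \to 0 \; , \qquad \|W_v v \xi_i - \xi_i v\| \to 0 \; .
\end{equation}
Apply Lemma \ref{lem.fixed} to $Q \cong j(Q) \subset \cC \subset \cD$. We get a $\gamma$-invariant state $\omega$ on $\cD$ with $\omega(j(x)\rho(a)) = \Tr(xa)$. By Day's argument, there are normal states $\omega_i \to \omega$ weakly$^*$ with $\|\omega_i \circ \gamma_v - \omega_i\| \to 0$ for all $v \in \cG$. Let $\xi_i \in \cH^+$ implement $\omega_i$. The first limit in \eqref{eq.xi} is immediate, and the second holds because $\omega(j(a)\rho(a)^*) = 1$. The third is the Powers--St{\o}rmer inequality, since $v (W_v \xi_i) v^* \in \cH^+$ implements $\omega_i \circ \gamma_v^{-1}$.

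We pass to a universal subnet, so that all bounded scalar limits below exist.

{\bf Step 3.} \emph{The nets $x \xi_i$ and $x \xi_i v$ escape for all $x \in M$ and $v \in \cG$.}

Fix $f \in L^2(G)$ nonzero. The vectors $S(p \ot f)$, $S \in M \ovt B(L^2(G))$, are dense in $\cK$, and $\|S(\xi_i \ot f)\| \to \|S(p \ot f)\|$ by \eqref{eq.xi}. So there is a $\zeta \in \cK$ such that
$$\langle \zeta , S(p \ot f) \rangle = \lim_i \langle U(\xi_i \ot f) , S(\xi_i \ot f) \rangle \quad\text{for all } S \; .$$
For $a \in \cU(A)$, we compute
\begin{align*}
\langle \Phi(a) \zeta (a^* \ot 1) , S(p \ot f) \rangle &= \langle \zeta , \Phi(a^*) S (a \ot 1)(p \ot f) \rangle \\
&= \lim_i \langle U(a\xi_i \ot f) , S(a \xi_i \ot f) \rangle = \langle \zeta , S(p \ot f) \rangle \; .
\end{align*}
In the last equality, we replaced $a\xi_i$ by $\rho(a)\xi_i$ and used that the unitary $\rho(a) \ot 1$ commutes with $U$ and $S$. Since $A$ cannot be $\Phi$-embedded, $\zeta = 0$. Taking $S = \Phi(x^*)(x \ot 1)$, we find that $\langle \pi(F) x \xi_i , x \xi_i \rangle \to 0$ for $F(s) = \langle \lambda_s f,f\rangle$. As $f$ varies, these functions span a dense subspace of $C_0(G)$. So $x\xi_i$ escapes. Then $x \xi_i v$ escapes too, because it is asymptotic to $W_v x v \xi_i$.

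{\bf Step 4.} \emph{There is a unital completely positive map $E : M \ovt B(L^2(G)) \to B(L^2(Q))$ whose range commutes with all $R_v$, $v \in \cG$, and such that $E(\Phi(b)) = pbp$ for all $b \in M_0$.}

Let $\nu$ be given by property (S) and put $Z_0(s) = \nu(s)^{1/2} \in L^2(G)$. The isometry $Z = \pi(Z_0) : \cH \to \cH \ot L^2(G)$ satisfies $Z W_v = (W_v \ot 1)Z$. The functions $Y(s) = \lambda_s^{-1} Z_0(s)$ and $Y'(s) = Z_0(s^{-1})$ both satisfy the assumption of Lemma \ref{lem.commutator}, and
$$Z = U \pi(Y) = (J \ot c) \, \pi(Y') \, J \; .$$
So for all $b \in M_0$ and all escaping nets $\zeta_i$, that lemma gives
\begin{equation}\label{eq.Z}
\|Z(b \zeta_i) - \Phi(b) Z \zeta_i\| \to 0 \quad\text{and}\quad \|Z(\zeta_i b) - (Z \zeta_i)(b \ot 1)\| \to 0 \; .
\end{equation}
Define the unital completely positive map $E$ by
$$\langle E(T) x , y \rangle = \lim_i \langle Z^* T Z (x \xi_i) , y \xi_i \rangle \quad\text{for } x,y \in Q \; .$$
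Step 3 and the first half of \eqref{eq.Z} show that $E(\Phi(b)) = pbp$ for $b \in M_0$.

Fix $T$, $x,y \in Q$ and $v \in \cG$, and write $S = Z^* T Z$. The operator $T$ commutes with the right action of $M$. Applying the second half of \eqref{eq.Z} to the escaping nets $x\xi_i$ and $y \xi_i v$, we get
\begin{equation}\label{eq.move}
\lim_i \langle S (x \xi_i b) , y \xi_i v \rangle = \lim_i \langle S(x \xi_i) , y \xi_i v b^* \rangle \quad\text{for all } b \in M_0 \; .
\end{equation}
For every $b \in M$, we have $\|\xi_i b\| \to \|pb\|_2$ and $\|\xi_i v b^*\| \to \|bp\|_2$, because $J\xi_i = \xi_i$. So both sides of \eqref{eq.move} are normal functionals of $b \in M$, and \eqref{eq.move} also holds for $b = v$. Since $S$ commutes with $W_v$, it follows from \eqref{eq.xi} that
$$\langle E(T) (xv) , yv \rangle = \lim_i \langle S(x\xi_i v), y \xi_i v \rangle = \lim_i \langle S(x \xi_i) , y\xi_i \rangle = \langle E(T) x , y \rangle \; .$$
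This says that $E(T)$ commutes with $R_v$.

{\bf End of the proof.} On $\cD' = \Phi(p)(M \ovt B(L^2(G)))\Phi(p)$, take a point-weak$^*$ limit point $\theta'$ of the maps $E \circ (\id \ot m_k)$. Then $\theta'$ is completely bounded and its range commutes with all $R_v$. For $x \in Q$, we have $\theta'(\Phi(x)) = \lim_k p \vphi_k(x) p = x$. Apply Lemma \ref{lem.fixed} once more, now to $\Phi(Q) \subset \Phi(Q) \subset \cD'$ with the trivial action $\beta$. We obtain a state $\Omega$ on $\cD'$ such that $\Omega \circ \Phi = \Tr$ on $Q$ and
$$\Omega(\Phi(v) T) = \Omega(T \Phi(v)) \quad\text{for all } v \in \cG , \; T \in \cD' \; .$$
By the Cauchy--Schwarz inequality, both sides are $\|\cdot\|_2$-continuous linear functions of $v \in Q$. So $\Omega$ is $\Phi(\cG'')$-central, and Theorem \ref{thm.B} is proved. \qed

\section{Uniqueness of Cartan subalgebras; proof of Theorem \ref{thm.A}}

We prove the following nonsingular version. Its hypothesis expresses nonamenability in the sense of Zimmer.

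\begin{theorem}[{\cite[Theorem 3.1]{BDV17}}]\label{thm.general}
Let $G_1,\ldots,G_n$ be weakly amenable lcsc groups with property~(S), and let $G = G_1 \times \cdots \times G_n \actson (X,\mu)$ be an essentially free nonsingular action on a standard probability space. Put $G_i^\circ = \prod_{k \neq i} G_k$. Assume that for no $i$ and no non-null $G$-invariant $X_0 \subset X$ is there a $G_i$-equivariant conditional expectation
\begin{equation}\label{eq.zimmer}
L^\infty(X_0)^{G_i^\circ} \ovt L^\infty(G_i) \to L^\infty(X_0)^{G_i^\circ} \; .
\end{equation}
Then $M = L^\infty(X) \rtimes G$ has exactly one unitary conjugacy class of Cartan subalgebras.
\end{theorem}

For a pmp action, integrating \eqref{eq.zimmer} over $X_0$ gives an invariant mean on $G_i$. So Theorem \ref{thm.A} is a special case.

Two classical facts about essentially free actions will be used: $L^\infty(X)$ is maximal abelian in $M$, and a countable section for the action provides a Cartan subalgebra of $M$, see \cite{FHM78}. It remains to prove uniqueness. We also need Popa's conjugacy criterion, in the form given in \cite[Theorems 2.3 and 2.5]{HV12}. For Cartan subalgebras $A,B$ of a $\sigma$-finite von Neumann algebra $P$, with $E_B$ the normal expectation onto $B$, it says the following.
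\begin{itemize}
\item Either there is a net $a_k \in \cU(A)$ with $E_B(x^* a_k y) \to 0$ $*$-strongly for all $x,y \in P$, or there is a nonzero partial isometry $v \in P$ with $v^*v \in A$, $vv^* \in B$ and $vAv^* = Bvv^*$.
\item If $P$ is a factor and such a $v$ exists, then $A$ and $B$ are unitarily conjugate.
\end{itemize}

{\bf\boldmath The algebra $\Mh$.} Realize $M$ inside $\Mh = L^\infty(X) \ovt B(L^2(G))$, as the algebra generated by the functions $\alpha(F)(x,s) = F(s \cdot x)$, $F \in L^\infty(X)$, and the unitaries $u_g = 1 \ot \lambda_g$. Equip $\Mh$ with the trace $\mu \ot \Tr$. By freeness, $(x,s) \mapsto (x,s \cdot x)$ is essentially injective. So $\Mh$ is generated by $M$ and the center $L^\infty(X) \ot 1$. The transformations $(x,s) \mapsto (g \cdot x, s g^{-1})$ induce an action of $G$ on $\Mh$ that fixes $M$ pointwise and is the given action on the center. Its invariant central elements belong to $M$.

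Let $\Phi(\alpha(F) u_g) = \alpha(F) u_g \ot \lambda_g$ be the dual coaction on $M$, and let $\mathbf{u} \in M \ovt L^\infty(G)$ be the unitary $s \mapsto u_s$. A check on the generators shows that the normal embedding
\begin{equation}\label{eq.iota}
\iota = \Ad \mathbf{u} \circ (\alpha \ot \id) : \Mh \to M \ovt B(L^2(G)) \quad\text{satisfies}\quad \iota|_M = \Phi \; .
\end{equation}

Call a Cartan subalgebra $A \subset M$ \emph{discrete} if for every nonzero central projection $z \in M$, there is a normal $A$-central state $\psi$ on $\Mh$ with $\psi(z) = 1$.

\begin{lemma}\label{lem.discrete}
Any two discrete Cartan subalgebras $A,B \subset M$ are unitarily conjugate.
\end{lemma}

\begin{proof}
Let $e_0$ be the supremum of the abelian projections of $\Mh$ that commute with $A$. It commutes with $\cN_M(A)$, hence is central in $\Mh$. It is also $G$-invariant, hence is central in $M$. Suppose that $e_0 \neq 1$, and take $\psi$ as above for $z = 1-e_0$. The density of $\psi$ commutes with $A$, so it has a nonzero spectral projection $r \leq z$ of finite trace in $A' \cap \Mh$. A maximal abelian subalgebra of the finite type I algebra $r \Mh r$ that contains $Ar$ also contains a nonzero abelian projection, see \cite[Lemma 2.2]{HV12}. This contradicts the definition of $e_0$. So $e_0 = 1$, and the same holds for $B$.

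Fix a nonzero central projection $z \in M$. By the above, there are abelian projections $e,f$ of $\Mh z$ that commute with $A$ and $B$ respectively and satisfy $ef \neq 0$. Cutting by a central projection of $\Mh$, we may assume that $e = ww^*$ and $f = w^*w$ for a partial isometry $w \in \Mh$. Note that $f$ has finite trace.

Since $f$ is abelian, the normal map $x \mapsto fxf$ on $M$ is invariant under $\Ad \cU(B)$. By the Markov--Kakutani theorem, the weak$^*$ closed convex hull of $\{bxb^* \mid b \in \cU(B)\}$ meets $B' \cap M = B$, necessarily in $E_B(x)$. Hence $fxf = E_B(x)f$ for all $x \in M$.

Suppose that $a_k \in \cU(Az)$ satisfies $E_B(x^* a_k y) \to 0$ strongly for all $x,y \in Mz$. Then $\|w_0^* a_k w_0\|_1 \to 0$ whenever $w_0$ is a finite sum of elements $dxf$, with $x \in Mz$ and $d$ central in $\Mh$. Such sums approximate $w$ in $\|\cdot\|_2$, so that $\|w^* a_k w\|_1 \to 0$. This is impossible, because $w^* a_k w$ is a unitary in $f \Mh f$.

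So every $Mz$ contains a nonzero partial isometry $v$ as in Popa's criterion. In the central decomposition of $M$, almost every fiber then contains one. So the fibers of $A$ and $B$ are almost everywhere unitarily conjugate, and a measurable choice of unitaries conjugates $A$ onto $B$.
\end{proof}

{\bf The continuous core.} The core of $M$ is $\Mt = \Dt \rtimes G \supset M$, where $\Dt = L^\infty(X \times \R)$ carries the Maharam extension of $G \actson X$, twisted by the modular function of $G$. This action is essentially free and commutes with the translation action of $\R$. Denote by $\Tr$ the canonical trace of $\Mt$. Let $\Phi_i$ be the coaction of $G_i$ on $\Mt$ given by $\Phi_i(F u_g) = F u_g \ot \lambda_{g_i}$ for $F \in \Dt$ and $g \in G$. We still write $\Phi$ for the dual coaction of $G$ on $\Mt$.

\begin{lemma}\label{lem.nonamenable}
If $p \in \Mt$ is a nonzero projection of finite trace, then $p \Mt p$ is not $\Phi_i$-amenable.
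\end{lemma}

\begin{proof}
Otherwise, a central functional $\Omega$ defines a unital completely positive map $E_0$ into $p\Mt p$ by $\Tr(E_0(T)x) = \Omega(T\Phi_i(x))$, and $E_0 \circ \Phi_i = \id$. Let $z \in \Dt^G$ be the central support of $p$. Choose partial isometries $w_k \in \Mt$ with $w_k^* w_k \leq p$ and $\sum_k w_k w_k^* = z$. Then
$$E : \Mt z \ovt B(L^2(G_i)) \to \Mt z : E(T) = \sum_{k,l} w_k \, E_0\bigl(\Phi_i(w_k)^* T \Phi_i(w_l)\bigr) \, w_l^*$$
is unital and completely positive, with $E \circ \Phi_i = \id$. So $E$ is $\Mt z$-bimodular. The algebra $\Dt z \ovt L^\infty(G_i)$ commutes with $\Phi_i(\Dt)$, and $\Dt$ is maximal abelian. Therefore $E$ restricts to a $G$-equivariant conditional expectation $\Dt z \ovt L^\infty(G_i) \to \Dt z$.

The existence of such an expectation passes to smaller $G$-invariant projections and to orthogonal sums. So there is a largest $z \in \Dt^G$ for which one exists. This $z$ is $\R$-invariant, hence equal to $1_{X_0 \times \R}$ for a non-null $G$-invariant $X_0 \subset X$. By the Markov--Kakutani theorem, we can choose the expectation to be $\R$-equivariant as well. Restricting it to elements fixed by $G_i^\circ \times \R$, we obtain an expectation as in \eqref{eq.zimmer}, contrary to our assumption.
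\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
By Lemma \ref{lem.discrete}, it suffices to show that every Cartan subalgebra $A \subset M$ is discrete. The core $\At \cong A \ovt L(\R)$ of $A$ is a Cartan subalgebra of $\Mt$ that contains $A$ and on which $\Tr$ is semifinite, see \cite[Section 2]{HR10}.

Fix $i$ and a nonzero projection $p \in \At$ of finite trace. The algebra $\At p$ is abelian, so it is $\Phi_i$-amenable by the Hahn--Banach and Markov--Kakutani theorems. Its normalizer generates $p \Mt p$. By Theorem \ref{thm.B} and Lemma \ref{lem.nonamenable}, $\At p$ can be $\Phi_i$-embedded. The polar decomposition of a central vector gives a nonzero partial isometry $v$ in the column space $\Mt \ovt L^2(G_i)$, with $v^*v \in \At p$ and $\Phi_i(a) v = va$ for all $a \in \At$. Since $v = \Phi_i(v^*v)v$, partial isometries of this kind with orthogonal right supports have orthogonal left supports. Summing a maximal such family, we get an isometry
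$$V_i \in \Mt \ovt L^2(G_i) \quad\text{with}\quad \Phi_i(a) V_i = V_i a \quad\text{for all } a \in \At \; .$$
The isometry $(\Phi_1 \ot \id)(V_2) V_1$ has the same property for the coaction $(\Phi_1 \ot \id)\Phi_2$ of $G_1 \times G_2$. Continuing in this way, we find an isometry $V \in \Mt \ovt L^2(G)$ with $\Phi(a) V = Va$ for all $a \in \At$.

Given a nonzero central projection $z \in M$, choose a nonzero projection $p \in \At z$ of finite trace. By \eqref{eq.iota},
$$\psi(T) = \Tr(p)^{-1} \, \Tr\bigl(p V^* \iota(T) V p\bigr)$$
defines a normal $A$-central state on $\Mh$ with $\psi(z) = 1$. So $A$ is discrete.
\end{proof}

\end{document}
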